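\documentclass[12pt]{amsart}
\usepackage{amssymb,mathtools,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\bk}{{\boldsymbol{k}}}
\newcommand{\bn}{{\boldsymbol{n}}}

\title[A Telescoping Proof of Monotonicity for Interpolated MZVs]
{A Telescoping Proof of the Monotonicity Theorem
for Interpolated Multiple Zeta Values}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Yamamoto proved that the coefficients of the interpolated multiple zeta value
$\zeta^t(\bk)=\sum_{d=1}^{r}S_d(\bk)t^{r-d}$ satisfy $S_d(\bk)\ge S_{d+1}(\bk)$,
with equality exactly for $\bk=(1,\ldots,1,2)$.
We give a short elementary proof, which covers real indices and the case of equality.
One telescoping sum turns $S_d(\bk)-S_{d+1}(\bk)$ into
an explicit series with nonnegative terms.
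\end{abstract}

\maketitle

\section{Introduction}
Let $\bk=(k_1,\ldots,k_r)$ be a tuple of \emph{real numbers}
such that $k_1,\ldots,k_{r-1}\ge 1$ and $k_r\ge 2$.
Its interpolated multiple zeta value is the polynomial
\[\zeta^t(\bk)\coloneqq\sum_{0<n_1\le\cdots\le n_r}
\frac{t^{\#\{i\mid n_i=n_{i+1}\}}}{n_1^{k_1}\cdots n_r^{k_r}}
=\sum_{d=1}^r S_d(\bk)\,t^{r-d}. \]
Thus, if $I_d$ denotes the set of weakly increasing $r$-tuples
$\bn=(n_1,\ldots,n_r)$ of positive integers with exactly $d$ distinct entries,
the coefficients are the convergent series
\[S_d(\bk)=\sum_{\bn\in I_d}\frac{1}{n_1^{k_1}\cdots n_r^{k_r}}. \]
When $r=2$, for instance, they are $S_1(\bk)=\zeta(k_1+k_2)$
and $S_2(\bk)=\zeta(k_1,k_2)$.

The purpose of this note is to give a short proof of the following theorem.

\begin{thm}[Yamamoto {\cite[Theorem 1.1]{Y2}}]\label{thm:main}
Let $d$ be an integer such that $1\le d<r$. Then
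\[S_d(\bk)\ge S_{d+1}(\bk), \]
and the two sides are equal precisely when $\bk=(1,\ldots,1,2)$.
\end{thm}

As explained in \cite{Y2}, it follows that $(-1)^{r-1}\zeta^{-1}(\bk)\ge 0$
and that $\zeta^t(\bk)$ has no zero with $|t|>1$.

Our proof uses weakly increasing tuples $(n_0,\ldots,n_r)$ with one extra entry.
Summing first over $n_0$, or first over $n_r$,
we obtain a series for $S_d(\bk)-S_{d+1}(\bk)$ (\S2).
Its terms are nonnegative simply because $n_{i-1}\le n_i$ for every $i$ (\S3).
No result on multiple zeta values is assumed.

The polynomials $\zeta^t(\bk)$ originate in \cite{Y1}.
The only earlier proof of Theorem \ref{thm:main} that we know is the one in \cite{Y2}.
It writes each $S_d(\bk)$ as an integral of dimension $2r+1$,
identifies the domains by a measure-preserving change of variables,
and then compares the integrands.
From that proof we keep the idea of viewing the summand of $S_d(\bk)$ as
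$1/(n_1\cdots n_{r-1}n_r^2)$ times a monotone function.
The factor $1/(n_r-n_0)$ in \S2, and the partial fraction and telescoping steps
that go with it, come from Ohno's proof of the cyclic sum formula
in Hoffman--Ohno \cite[\S3]{HO};
see also \cite{OW} for the version with weak inequalities
and \cite[\S7]{S} for an exposition.
In those works the auxiliary series cancel
after summation over the cyclic permutations of an integer index.
Our observation is that, once the number of distinct entries is fixed,
two such series differ by exactly $S_d(\bk)-S_{d+1}(\bk)$
and can be compared term by term.

For integer indices, it is conjectured in \cite{Y2} that
$S_d(\bk)-S_{d+1}(\bk)$ is a nonnegative integer combination of multiple zeta values.
Our series has nonnegative terms, but it does not settle this conjecture.

\subsection*{Use of AI}
The proof and the text of this note were produced by Claude, an AI model.

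\section{Series representation of $S_d(\bk)-S_{d+1}(\bk)$}
Fix $d$ with $1\le d<r$. For an $r$-tuple $\bn$ of positive integers, put
\[f(\bn)\coloneqq\frac{1}{n_1^{k_1-1}\cdots n_{r-1}^{k_{r-1}-1}n_r^{k_r-2}}. \]
All the exponents are nonnegative, so $0<f\le 1$.
Let $J$ be the set of weakly increasing $(r+1)$-tuples $(n_0,\ldots,n_r)$
of positive integers with exactly $d+1$ distinct entries.
In other words, exactly $d$ of the $r$ inequalities $n_{i-1}\le n_i$ are strict;
in particular $n_0<n_r$.

\begin{prop}\label{prop:difference}
The following identity holds, the series being absolutely convergent:
\begin{equation}\label{eq:difference}
S_d(\bk)-S_{d+1}(\bk)
=\sum_{(n_0,\ldots,n_r)\in J}
\frac{f(n_0,\ldots,n_{r-1})-f(n_1,\ldots,n_r)}{n_1\cdots n_r\,(n_r-n_0)}.
\end{equation}
\end{prop}

\begin{proof}
Consider the two series of positive terms
\[A\coloneqq\sum_{J}\frac{f(n_0,\ldots,n_{r-1})}{n_1\cdots n_r\,(n_r-n_0)},
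\qquad
B\coloneqq\sum_{J}\frac{f(n_1,\ldots,n_r)}{n_1\cdots n_r\,(n_r-n_0)}, \]
and set $g(\bn)\coloneqq f(\bn)/(n_1\cdots n_r)$, so that
\begin{equation}\label{eq:S}
S_d(\bk)=\sum_{\bn\in I_d}\frac{g(\bn)}{n_r},\qquad
S_{d+1}(\bk)=\sum_{\bn\in I_{d+1}}\frac{g(\bn)}{n_r}.
\end{equation}

In $B$, write an element of $J$ as $(m,\bn)=(m,n_1,\ldots,n_r)$.
Either $\bn\in I_d$ and $0<m<n_1$, or $\bn\in I_{d+1}$ and $m=n_1$.
The summand is $g(\bn)/(n_r-m)$, and hence
\begin{equation}\label{eq:B}
B=\sum_{\bn\in I_d}g(\bn)\sum_{m=1}^{n_1-1}\frac{1}{n_r-m}
+\sum_{\bn\in I_{d+1}}\frac{g(\bn)}{n_r-n_1}.
\end{equation}

In $A$, write an element of $J$ instead as $(\bn,m)=(n_1,\ldots,n_r,m)$.
Either $\bn\in I_d$ and $m>n_r$, or $\bn\in I_{d+1}$ and $m=n_r$.
The summand is now
\[\frac{f(\bn)}{n_2\cdots n_r\,m\,(m-n_1)}
=g(\bn)\biggl(\frac{1}{m-n_1}-\frac{1}{m}\biggr). \]
The sum over $m>n_r$ telescopes,
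leaving the reciprocals of $n_r-n_1+1,\ldots,n_r$. Hence
\begin{equation}\label{eq:A}
A=\sum_{\bn\in I_d}g(\bn)\sum_{m=0}^{n_1-1}\frac{1}{n_r-m}
+\sum_{\bn\in I_{d+1}}g(\bn)\biggl(\frac{1}{n_r-n_1}-\frac{1}{n_r}\biggr).
\end{equation}
This differs from \eqref{eq:B} only by the term $m=0$ in the first sum
and the term $-1/n_r$ in the second. By \eqref{eq:S}, we obtain
\[A+S_{d+1}(\bk)=B+S_d(\bk). \]

It remains to check that $B$, and therefore $A$, is finite.
Let $m_0<\cdots<m_d$ be the distinct entries of $(n_0,\ldots,n_r)\in J$;
each such list arises from $\binom{r}{d}$ elements of $J$.
Since $d<r$, some entry is repeated, and that entry is at least $n_0$.
Thus $n_0n_1\cdots n_r\ge n_0\cdot m_0\cdots m_d$,
that is, $n_1\cdots n_r\ge m_0\cdots m_d$.
Write $N=m_d$ and bound the sum over each of $m_1,\ldots,m_{d-1}$ by
$H_N\coloneqq\sum_{j=1}^N 1/j\le 1+\log N$. As $f\le 1$, we get
\[B\le\binom{r}{d}\sum_{N\ge 2}\frac{H_N^{d-1}}{N}
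\sum_{m_0=1}^{N-1}\frac{1}{m_0(N-m_0)}
\le 2\binom{r}{d}\sum_{N\ge 2}\frac{H_N^{d}}{N^2}<\infty, \]
because the inner sum equals $2H_{N-1}/N$.
\end{proof}

\section{Comparison of terms}
The theorem can now be read off from Proposition \ref{prop:difference}.

\begin{proof}[Proof of Theorem \ref{thm:main}]
The function $f$ is nonincreasing in each variable,
and every element of $J$ satisfies $n_{i-1}\le n_i$ for $i=1,\ldots,r$. Therefore
\begin{equation}\label{eq:shift}
f(n_0,\ldots,n_{r-1})\ge f(n_1,\ldots,n_r),
\end{equation}
and \eqref{eq:difference} gives $S_d(\bk)\ge S_{d+1}(\bk)$.

If $\bk=(1,\ldots,1,2)$, then $f=1$ and every term in \eqref{eq:difference} vanishes.
Otherwise, $f$ is strictly decreasing in its $i$th variable for some $i$.
Since $d\ge 1$ and the $d$ strict inequalities can be placed anywhere,
some element of $J$ has $n_{i-1}<n_i$.
For this element \eqref{eq:shift} is strict, and so $S_d(\bk)>S_{d+1}(\bk)$.
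\end{proof}

\begin{rem}
The case of equality, $S_d(1,\ldots,1,2)=\zeta(r+1)$ for all $d$,
is the sum formula of Granville \cite{G} and Zagier,
which has thus been reproved along the way.
For an example of strict inequality, take $\bk=(2,2)$ and $d=1$.
Then $f(\bn)=1/n_1$, only the tuples $(a,b,b)$ with $a<b$ contribute,
and \eqref{eq:difference} becomes the classical identity
\[\zeta(4)-\zeta(2,2)=\sum_{0<a<b}\frac{1/a-1/b}{b^2(b-a)}
=\sum_{0<a<b}\frac{1}{ab^3}=\zeta(1,3). \]
\end{rem}

\begin{thebibliography}{9}

\bibitem{G}
A.~Granville,
\emph{A decomposition of Riemann's zeta-function},
in: Analytic Number Theory (Kyoto, 1996),
London Math.\ Soc.\ Lecture Note Ser.\ \textbf{247},
Cambridge Univ.\ Press, 1997, 95--101.

\bibitem{HO}
M.~E.~Hoffman and Y.~Ohno,
\emph{Relations of multiple zeta values and their algebraic expression},
J.~Algebra \textbf{262} (2003), 332--347; arXiv:math/0010140.

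\bibitem{OW}
Y.~Ohno and N.~Wakabayashi,
\emph{Cyclic sum of multiple zeta values},
Acta Arith.\ \textbf{123} (2006), 289--295.

\bibitem{S}
S.~Seki,
\emph{Connectors},
arXiv:2006.09076 (2020).

\bibitem{Y1}
S.~Yamamoto,
\emph{Interpolation of multiple zeta and zeta-star values},
J.~Algebra \textbf{385} (2013), 102--114; arXiv:1203.1118.

\bibitem{Y2}
S.~Yamamoto,
\emph{Monotonicity of coefficients of interpolated multiple zeta values},
arXiv:2610.15376 (2026).

\end{thebibliography}

\end{document}
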